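\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\AV}{\mathcal{AV}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rO}{\mathrm{O}}
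\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Effective Stability of Branching Laws\\ for All Unitary Highest Weight Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kitagawa proved that the branching law of a holomorphic discrete series representation for a holomorphic symmetric pair becomes periodic after a sufficiently large shift of the parameter.

We extend this theorem to all unitary highest weight modules, and we give the shift explicitly. For the holomorphic discrete series our shift is the smallest possible one.

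Kitagawa's criterion for multiplicity-freeness does not extend: a singular module can have a multiplicity that exceeds all of its stable multiplicities. We show that the excess is at most a constant factor. For $\fsu(p,q)$ and $\fsp(n,\RR)$ it occurs only for two series of pairs, and the optimal factor is $2$.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a connected non-compact simple Lie group of Hermitian type whose center is finite, $K=G^\theta$ is a maximal compact subgroup, and $\fg_\CC=\fp_+\oplus\fk_\CC\oplus\fp_-$. We fix a holomorphic symmetric pair $(G,H)$. Thus $H=(G^\tau)_0$ for an involution $\tau\neq1$ that commutes with $\theta$ and preserves $\fp_+$. Put $K_H=K\cap H$ and $\fq_\pm=\fp_\pm^{-\tau}$. Choose a maximal torus $T$ of $K_H$ and a Borel subgroup $B=T_\CC N$ of $(K_H)_\CC$.

Let $\cH$ be a unitary highest weight $(\fg,K)$-module, and put $F=\cH^{\fp_+}$. The restriction of $\cH$ to $\fh$ is a direct sum of irreducible highest weight modules $V^H_\lambda$, indexed by characters $\lambda$ of $T$, and the multiplicities $m^H_\cH(\lambda)$ are bounded \cite{Ko08}. We write $C_H(\cH)$ for their maximum, and we use the same notation for other groups.

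For $\cH$ in the holomorphic discrete series, M.~Kitagawa \cite[Theorem 1.1]{Ki14} proved that some weight $\lambda_0$ satisfies
\begin{equation}\label{eq:kitagawa}
m^H_\cH(\lambda+\lambda_0)=m^L_F(\lambda|_{T\cap L})\qquad\text{whenever }m^H_\cH(\lambda)\neq0.
\end{equation}
Here $L=Z_{K_H}(\fa)$ for a suitable maximal abelian subspace $\fa$ of $\fp^{-\tau}$. He also obtained $C_H(\cH)=C_L(F)$, and hence a criterion for multiplicity-freeness \cite[Corollary 5.13]{Ki14}. The proof gives no value of $\lambda_0$. It also needs the $S(\fq_-)$-module $\cH/\fp_-^\tau\cH$ to be torsion-free on an irreducible variety, which fails for many singular $\cH$. We remove both restrictions.

We need some notation. Each non-compact simple ideal of $\fg^{\theta\tau}$ has a sequence of strongly orthogonal roots in $\fq_+$, obtained by always choosing the lowest available root. We call such a sequence a \emph{chain}, and we list the chains one after another as $\gamma_1,\dots,\gamma_r$. Take root vectors $X_i$ such that $H_i=[X_i,\overline{X_i}]$ is the coroot of $\gamma_i$. Let $-\mu_j$ be the sum of $\gamma_j$ and the roots preceding it in its chain. A subset $J$ of $I=\{1,\dots,r\}$ is \emph{initial} if it meets every chain in an initial segment. For such $J$ we put
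\begin{gather*}
x_J=\sum_{j\in J}X_j,\qquad \fa_J=\sum_{j\in J}\RR(X_j+\overline{X_j}),\qquad
L_J=Z_{K_H}(\fa_J),\qquad T_J=T\cap L_J,\\
\Lambda_J=\sum_{j\in J}\ZZ\mu_j,\qquad \Lambda_J^+=\sum_{j\in J}\ZZ_{\geq0}\,\mu_j,\qquad
\Sigma_J=x_J+Z_{\fq_+}(\fa_J).
\end{gather*}
We regard $\cH$ as a module over $S(\fp_-)=\CC[\fp_+]$. Its support is the associated variety $\AV(\cH)$. Restriction to the affine space $\Sigma_J$ gives a representation of $L_J$,
\[
\cW_J=\CC[\Sigma_J]\otimes_{\CC[\fp_+]}\cH .
\]
We say that $J$ is \emph{maximal for $\cH$} if it is maximal among the initial sets with $x_J\in\AV(\cH)$. Such a set always exists. Finally, let $w$ be the maximum over $i$ of the difference between the largest and the smallest eigenvalue of $H_i$ on $F$.

\begin{theorem}\label{thm:A}
Let $\cH$ be any unitary highest weight module, and let $J$ be maximal for $\cH$. Then $\cW_J$ is nonzero and finite dimensional. Put $\lambda_0=\sum_{j\in J}n_j\mu_j$, with the integers $n_j$ given by \eqref{eq:nj}.
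\begin{enumerate}[i)]
\item If $m^H_\cH(\lambda)\neq0$ and $\mu\in\Lambda_J^+$, then
\[
m^H_\cH(\lambda+\lambda_0+\mu)=m^{L_J}_{\cW_J}(\lambda|_{T_J}).
\]
\item We have $0\leq n_j\leq w+4$ for every $j$.
\item Suppose that $\cH$ is a generalized Verma module, for instance a holomorphic discrete series representation. Then $J=I$ and $\cW_J=F$, and the shifts in $\Lambda_I$ for which \eqref{eq:kitagawa} holds are exactly the elements of $\lambda_0+\Lambda_I^+$.
\end{enumerate}
\end{theorem}

If $x_J$ lies in the open $K_\CC$-orbit of $\AV(\cH)$, then $\cW_J$ is the isotropy representation of $\cH$ (Proposition \ref{prop:fiber}).

In the discrete series the multiplicities do not decrease along $\Lambda_I^+$, and this is the reason for the equality $C_H(\cH)=C_L(F)$. For singular modules they can decrease. The stable multiplicities still control all the others, in the following sense.

\begin{theorem}\label{thm:B}
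Let $\cH$ and $J$ be as in Theorem \ref{thm:A}. Every irreducible $\cU(\fg_\CC)^H$-submodule of a multiplicity space $\Hom_\fh(V^H_\lambda,\cH)$ has dimension at most $C_{L_J}(\cW_J)$. There is a constant $c$, depending only on $(G,H)$, such that
\[
C_{L_J}(\cW_J)\leq C_H(\cH)\leq c\,C_{L_J}(\cW_J).
\]
\end{theorem}

For $\fg=\fsp(n,\RR)$, $\fsu(p,q)$ and $\fso^*(2n)$, we denote by $\Theta(\sigma)$ the theta lift of an irreducible representation $\sigma$ of the compact group $\rO(k)$, $\rU(k)$ and $\Sp(k)$, respectively.

\begin{theorem}\label{thm:C}
Let $\cH$ be any unitary highest weight module of $\fsp(n,\RR)$ or $\fsu(p,q)$, or a module $\Theta(\sigma)$ of $\fso^*(2n)$ with $n\geq5$. Let $J$ be maximal for $\cH$. Then
\[
C_H(\cH)=C_{L_J}(\cW_J),
\]
except possibly when $\cH=\Theta(\sigma)$ with $k$ even and $k\leq2r$, and $(\fg,\fh)$ is one of
\begin{enumerate}[(a)]
\item $(\fsp(p+q,\RR),\ \fsp(p,\RR)+\fsp(q,\RR))$, where $r=\min(p,q)$;
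\item $(\fsu(n,n),\ \fsp(n,\RR))$, where $r=\lfloor n/2\rfloor$.
\end{enumerate}
In these cases $C_H(\cH)\leq2\,C_{L_J}(\cW_J)$. Both series contain modules with $C_H(\cH)>C_{L_J}(\cW_J)$, and the factor $2$ is attained.
\end{theorem}

Thus, outside the two exceptions, $\cH|_H$ is multiplicity-free exactly when $\cW_J$ is. For the other Lie algebras we prove the equality when $\cH$ is a generalized Verma module or $F$ has regular highest weight (Proposition \ref{prop:regular}). We do not determine the best constant $c$ for their remaining modules. Nor do we claim that $\lambda_0$ is minimal for singular $\cH$.

Stability for spherical homogeneous spaces is due to F.~Sat\=o \cite{Sa93}, and B.~Kostant's branching law \cite{Kos04} makes it explicit for compact symmetric pairs. Our Proposition \ref{prop:free} is a counterpart of that law, deduced from the tensor product formula of \cite{PRV67}. Explicit branching laws are known for several classes of singular modules: theta lifts, by see-saw reciprocity; minimal representations \cite{MO15}; and derived functor modules \cite{Os13}. See also \cite{PZ26} for the $K$-types of a further family, and \cite{Ko26} for a different kind of stability.

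We compare highest weight vectors with their values at a point as in \cite{Ki14}, but we replace the point by the slice $\Sigma_J$ and apply the comparison to a presentation of $\cH$. The use of polynomial identities to bound multiplicities comes from I.~Penkov and V.~Serganova \cite{PS12} and from Kitagawa \cite{Ki21}, whose theorem supplies the constant $c$. The additional ingredient here is Lemma \ref{lem:dense}, which shows that an invariant differential operator is determined by its action on the stable part of the branching law. The exceptions in Theorem \ref{thm:C} come from reducible multiplicity spaces. That theta lifts can have such spaces was noted in \cite{Ki25}.

\section{Preliminaries: Presentations and slices}

We write $V_\lambda$ for the irreducible $K_H$-module with highest weight $\lambda$, and $V(\lambda)$ for a weight space of a module $V$. Put $S=S(\fq_-)=\CC[\fq_+]$ and $\Lambda=\Lambda_I$.

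\subsection{Unitary highest weight modules}

Let $\beta_1,\beta_2,\dots$ be the chain of $\fg$ itself. Every element of $\fp_+$ is $K_\CC$-conjugate to a sum of root vectors for $\beta_1,\dots,\beta_m$ with a unique $m$, called its \emph{rank}. The rank is subadditive, and $\AV(\cH)$ is the set of elements of rank at most some fixed number. Let $U_l\subset S^l(\fp_-)$ be the $K$-type with highest weight $-\beta_1-\dots-\beta_l$.

\begin{fact}\label{fact:hw}
Let $\cH$ be a unitary highest weight module.
\begin{enumerate}[i)]
\item \textup{\cite{Jo92}} The annihilator in $S(\fp_-)$ of any nonzero vector of $\cH$ is the ideal of $\AV(\cH)$.
\item \textup{\cite{DES91,EJ90}} There is a $K$-equivariant exact sequence of $S(\fp_-)$-modules
\[
S(\fp_-)\otimes F'\longrightarrow S(\fp_-)\otimes F\longrightarrow\cH\longrightarrow0.
\]
Here $F'=0$ if $\cH$ is a generalized Verma module. Otherwise $F'$ is, for some $l\geq1$, the irreducible summand of $U_l\otimes F$ that has as an extremal weight the sum of the lowest weight of $U_l$ and the highest weight of $F$.
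\end{enumerate}
\end{fact}

Put $M=\cH/\fp_-^\tau\cH$. Since $V^H_\lambda/\fp_-^\tau V^H_\lambda=V_\lambda$, we have
\begin{equation}\label{eq:M}
m^H_\cH(\lambda)=\dim M^N(\lambda).
\end{equation}
The space $\fp_-^\tau$ generates the ideal of $\fq_+$ in $\CC[\fp_+]$. Hence $\cW_J=\CC[\Sigma_J]\otimes_SM$, and the sequence
\begin{equation}\label{eq:pres}
S\otimes F'\longrightarrow S\otimes F\longrightarrow M\longrightarrow0
\end{equation}
is exact.

\begin{lemma}\label{lem:four}
The eigenvalues of $H_i$ on $U_l$ lie in $[-4,0]$.
\end{lemma}

\begin{proof}
Long root vectors in $\fp_+$ have rank one, and short ones have rank two. If $\tau$ is inner on $\fg_\CC$, then $\ft$ is a Cartan subalgebra of $\fg$ and $X_i$ is a root vector. Otherwise $\fg_\CC$ is simply laced, and $X_i=E-\tau E$ for a root vector $E$ relative to the Cartan subalgebra $Z_\fk(\ft)$. In both cases $X_i$ has rank at most two. By the conjugacy of normal $\mathfrak{sl}_2$-triples, $H_i$ is $K_\CC$-conjugate to $\beta_1^\vee$ or to $\beta_1^\vee+\beta_2^\vee$. Every long root $\beta$ of $\fp_+$ satisfies $(\beta_1+\dots+\beta_l)(\beta^\vee)\in\{0,1,2\}$. So $\beta^\vee$ takes values in $[-2,0]$ on the extremal weights of $U_l$, and hence on all its weights.
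\end{proof}

\subsection{Strongly orthogonal roots}

Put $\gamma_j^+=\gamma_{j+1}$ and $H_j^+=H_{j+1}$ if $j$ is not the last index of its chain, and $\gamma_j^+=0$ and $H_j^+=0$ if it is. Let $\Pi$ be the set of simple roots of $K_H$, with root vectors $e_\alpha$. We use the theorems of Moore \cite{Mo64} and of Hua, Kostant and Schmid \cite{Sc69}, applied to each simple ideal of $\fg^{\theta\tau}$. See also \cite[Section 3.3 and Lemma 5.6]{Ki14}.

\begin{fact}\label{fact:roots}
Restrict all roots to $\sum_i\CC H_i$.
\begin{enumerate}[i)]
\item The roots in a chain have equal length, and $\gamma_j$ is the only root of $\fq_+$ with restriction $\gamma_j$. We have $\Pi=\Pi_0\sqcup\Pi_1\sqcup\dots\sqcup\Pi_r$, where the roots in $\Pi_0$ restrict to $0$ and those in $\Pi_j$ restrict to $(\gamma_j^+-\gamma_j)/2$.
\item $S\simeq\bigoplus_{\mu\in\Lambda_I^+}V_\mu$.
\item The points $x_J$, for $J$ initial, represent the $(K_H)_\CC$-orbits in $\fq_+$. The orbit $Bx_I$ is dense in $\fq_+$.
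\end{enumerate}
\end{fact}

By i), the integer $\mu_j(\alpha^\vee)$ is positive for $\alpha\in\Pi_j$ and zero for the other simple roots. Define linear forms
\[
\ell_j(\lambda)=\tfrac12\lambda(H_j^+-H_j).
\]
They satisfy $\ell_j(\mu_i)=\delta_{ij}$. Let $\Delta_j\in S$ be a highest weight vector of weight $\mu_j$.

\subsection{The slices $\Sigma_J$}\label{sec:slice}

Let $J$ be initial. Let $\fg_J$ and $K_J$ be the centralizers of $\{H_j:j\in J\}$ in $\fg^{\theta\tau}$ and in $K_H$. The group $K_J$ is connected, and its simple roots are $\Pi_0\cup\bigcup_{j\in I\setminus J}\Pi_j$. Put $N_J=N\cap(K_J)_\CC$.

For $j\in J$, the group $K_J$ acts on the line $\CC X_j$ by a character extending $\gamma_j$, and $L_J$ is the common kernel of these characters. Hence $L_J=T_J[K_J,K_J]$, and the characters of $T$ that are trivial on $T_J$ form the lattice $\Lambda_J$. In particular, irreducible $L_J$-modules are determined by their highest weights $\chi$, which are characters of $T_J$, and
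\begin{equation}\label{eq:L}
m^{L_J}_V(\chi)=\dim V^{N_J}(\chi)
\end{equation}
for every locally finite $L_J$-module $V$.

By $\mathfrak{sl}_2$-theory, $\fq_+^J:=Z_{\fq_+}(\fa_J)$ equals $\fq_+\cap(\fg_J)_\CC$. The chains of $\fg_J$ are obtained from those of $\fg^{\theta\tau}$ by deleting the $\gamma_j$ with $j\in J$, and Fact \ref{fact:roots} applies to $\fg_J$ as well.

\begin{lemma}\label{lem:slice}
The set $B\Sigma_J$ is dense in $\fq_+$, and $\Delta_j(x_J)\neq0$ for $j\in J$. Every point of $\Sigma_J$ other than $x_J$ is $(K_H)_\CC$-conjugate to $x_{J'}$ for an initial set $J'\supsetneq J$.
\end{lemma}

\begin{proof}
The first claim holds because $x_I\in\Sigma_J$. The $B$-eigenfunction $\Delta_j$ does not vanish at $x_I$. For $j\in J$ it is invariant under the one-parameter group generated by $\sum_{i\notin J}H_i$, which contracts $x_I$ to $x_J$. This gives the second claim. For the last one, apply Fact \ref{fact:roots} iii) to $\fg_J$, and then rescale the $X_i$ by an element of $T_\CC$.
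\end{proof}

We write $\fm(x)$ for the maximal ideal of $\CC[\fp_+]$ at $x$.

\begin{proposition}\label{prop:fiber}
If $J$ is maximal for $\cH$, then $0<\dim\cW_J<\infty$. If moreover $J=I$, or $x_J$ lies in the open $K_\CC$-orbit of $\AV(\cH)$, then $\cW_J=\cH/\fm(x_J)\cH$.
\end{proposition}

\begin{proof}
The support of the finitely generated $\CC[\Sigma_J]$-module $\cW_J$ is $\Sigma_J\cap\AV(\cH)$, which is $\{x_J\}$ by Lemma \ref{lem:slice}. This proves the first claim. If $J=I$, then $\Sigma_J$ is a point.

Suppose that $x_J$ lies in the open orbit. The tangent space of $\AV(\cH)$ at $x_J$ is contained in the image of $\ad(x_J)$. The tangent space $\fq_+^J$ of $\Sigma_J$ is centralized by the $\mathfrak{sl}_2$ generated by $x_J$ and $\overline{x_J}$. The two spaces therefore meet in $0$, and the scheme $\Sigma_J\cap\AV(\cH)$ is a reduced point. By Fact \ref{fact:hw} i), $\cW_J$ is a module over its coordinate ring.
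\end{proof}

\begin{remark}
The slice cannot always be replaced by the point. For the even Weil representation and the pair (a) of Theorem \ref{thm:C}, we have $J=\emptyset$. The module $\cW_J=M$ then has two irreducible summands, while $\cH/\fm(0)\cH$ is one dimensional.
\end{remark}

\section{Stability theorem}

\subsection{Stability theorem for free modules}

Let $E$ be a finite dimensional $K_H$-module. The formula of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV67} says that
\begin{equation}\label{eq:PRV}
\dim(V_\mu\otimes E)^N(\lambda)=\dim\{v\in E(\lambda-\mu):e_\alpha^{\mu(\alpha^\vee)+1}v=0\text{ for all }\alpha\in\Pi\}.
\end{equation}
If $\lambda$ is not dominant, both sides vanish by $\mathfrak{sl}_2$-theory.

Let $E^0$ be the subspace of $E$ killed by all $e_\alpha$ with $\alpha\in\Pi_0$. For $0\neq v\in E^0(\nu)$ and $j\in I$, we define
\begin{align*}
c_j(v)&=\min\{c\in\ZZ_{\geq0}:e_\alpha^{c\mu_j(\alpha^\vee)+1}v=0\text{ for all }\alpha\in\Pi_j\},\\
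d_j(v)&=\ell_j(\nu)+c_j(v).
\end{align*}
We put $d_j(0)=-\infty$. Let $P_\lambda(E)$ be the set of nonzero weight vectors of $E^0$ whose weight lies in $\lambda+\Lambda$.

\begin{proposition}\label{prop:free}
For every character $\lambda$ of $T$,
\[
\dim(S\otimes E)^N(\lambda)=\sum_{\nu\in\lambda+\Lambda}\dim\{v\in E^0(\nu):d_j(v)\leq\ell_j(\lambda)\text{ for all }j\in I\}.
\]
\end{proposition}

\begin{proof}
Write $\lambda-\nu=\mu=\sum_ja_j\mu_j$, so that $a_j=\ell_j(\lambda)-\ell_j(\nu)$. A nonzero $v\in E^0(\nu)$ satisfies $d_j(v)\leq\ell_j(\lambda)$ if and only if $c_j(v)\leq a_j$. This means that $a_j\geq0$ and $e_\alpha^{\mu(\alpha^\vee)+1}v=0$ for all $\alpha\in\Pi_j$. Also $\mu(\alpha^\vee)=0$ for $\alpha\in\Pi_0$. So the term indexed by $\nu$ is the right hand side of \eqref{eq:PRV} if $\mu\in\Lambda_I^+$, and it is zero otherwise. Now apply Fact \ref{fact:roots} ii).
\end{proof}

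The groups $T_J$ and $N_J$ preserve $\Sigma_J$. Hence restriction of $E$-valued polynomials gives a map
\[
\mathrm{res}:(S\otimes E)^N(\lambda)\longrightarrow(\CC[\Sigma_J]\otimes E)^{N_J}(\lambda|_{T_J}).
\]

\begin{lemma}\label{lem:res}
Let $J$ be initial. The map $\mathrm{res}$ is bijective if $\ell_j(\lambda)\geq d_j(v)$ for all $j\in J$ and $v\in P_\lambda(E)$.
\end{lemma}

\begin{proof}
A $B$-eigenvector that vanishes on $\Sigma_J$ vanishes on the dense set $B\Sigma_J$. So $\mathrm{res}$ is injective, and it remains to compare dimensions.

Translation by $x_J$ identifies the target with
\[
\bigoplus_{\lambda'\in\lambda+\Lambda_J}(\CC[\fq_+^J]\otimes E)^{N_J}(\lambda').
\]
We compute each summand by Proposition \ref{prop:free} for $\fg_J$. The lattice for $\fg_J$ is $\Lambda'=\sum_{j\notin J}\ZZ\gamma_j$, and $\Lambda=\Lambda_J\oplus\Lambda'$. The set $\Pi_0$ is the same as before, and so are $\Pi_j$ and $\ell_j$ for $j\in I\setminus J$. These $\ell_j$ vanish on $\Lambda_J$. The weights $\mu_j$ change only by elements of $\Lambda_J$, which are orthogonal to the roots of $K_J$. Hence $E^0$ and the functions $d_j$, $j\in I\setminus J$, are also unchanged. The target therefore has dimension
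\[
\sum_{\nu\in\lambda+\Lambda}\dim\{v\in E^0(\nu):d_j(v)\leq\ell_j(\lambda)\text{ for all }j\in I\setminus J\}.
\]
By assumption the conditions with $j\in J$ hold automatically, so this is the dimension of the source.
\end{proof}

\subsection{Description of multiplicities in the stable range}

We say that a character $\lambda$ of $T$ is \emph{$J$-stable} if
\[
\ell_j(\lambda)\geq d_j(v)\qquad\text{for all }j\in J\text{ and }v\in P_\lambda(F\oplus F').
\]
Each $d_j$ takes finitely many values. So, with $\mu_J=\sum_{j\in J}\mu_j$, the character $\lambda+a\mu_J$ is $J$-stable for any given $\lambda$ and all large integers $a$.

\begin{theorem}\label{thm:range}
Let $\cH$ be a unitary highest weight module and $J$ any initial set. If $\lambda$ is $J$-stable, then
\[
m^H_\cH(\lambda)=m^{L_J}_{\cW_J}(\lambda|_{T_J}).
\]
If $F'=0$ and $J=I$, this equality holds only for $J$-stable $\lambda$.
\end{theorem}

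\begin{proof}
Put $\chi=\lambda|_{T_J}$ and $A=\CC[\Sigma_J]$. The sequence \eqref{eq:pres} stays exact after tensoring with $A$. By complete reducibility, passing to highest weight vectors of a given weight is exact for $K_H$ and for $L_J$. We obtain a commutative diagram with exact rows:
\[
\begin{array}{ccccccc}
(S\otimes F')^N(\lambda)&\to&(S\otimes F)^N(\lambda)&\to&M^N(\lambda)&\to&0\\
\downarrow&&\downarrow&&\downarrow\\
(A\otimes F')^{N_J}(\chi)&\to&(A\otimes F)^{N_J}(\chi)&\to&\cW_J^{N_J}(\chi)&\to&0.
\end{array}
\]
The first two vertical maps are bijective by Lemma \ref{lem:res}, and hence so is the third. The equality follows from \eqref{eq:M} and \eqref{eq:L}.

If $F'=0$ and $J=I$, then $M=S\otimes F$ and $\cW_J=F$. The right hand side is then $\sum_{\nu\in\lambda+\Lambda}\dim F^0(\nu)$. By Proposition \ref{prop:free}, the left hand side is smaller as soon as some $v\in P_\lambda(F)$ violates one of the inequalities.
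\end{proof}

We now define the coefficients of the shift:
\begin{equation}\label{eq:nj}
n_j=\max_{\lambda}\ \max\{d_j(v)-d_j(u):u\in P_\lambda(F),\ v\in P_\lambda(F\oplus F')\}.
\end{equation}
Here $\lambda$ runs over the weights of $F^0$. The differences are integers, because the weights of $u$ and $v$ are congruent modulo $\Lambda$. Taking $v=u$ shows that $n_j\geq0$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The assertion on $\cW_J$ is in Proposition \ref{prop:fiber}.

i) Let $m^H_\cH(\lambda)\neq0$. Then $(S\otimes F)^N(\lambda)\neq0$, so Proposition \ref{prop:free} gives $u\in P_\lambda(F)$ with $d_j(u)\leq\ell_j(\lambda)$ for all $j$. For $j\in J$ and $v\in P_\lambda(F\oplus F')$ we get
\[
d_j(v)\leq d_j(u)+n_j\leq\ell_j(\lambda+\lambda_0+\mu).
\]
Thus $\lambda+\lambda_0+\mu$ is $J$-stable. It agrees with $\lambda$ on $T_J$, and Theorem \ref{thm:range} applies.

ii) Let $a_i$ and $b_i$ be the smallest and the largest eigenvalue of $H_i$ on $F$. By Fact \ref{fact:hw} ii) and Lemma \ref{lem:four}, the eigenvalues of $H_i$ on $F\oplus F'$ lie in $[a_i-4,b_i]$. Take $u$ and $v$ as in \eqref{eq:nj}. Let $\nu$ be the weight of $v$, and put $t=c_j(v)$. If $t>0$, the minimality of $t$ gives $\alpha\in\Pi_j$ with $e_\alpha^tv\neq0$, and we put $\nu'=\nu+t\alpha$. If $t=0$, we put $\nu'=\nu$. In both cases $\nu'$ is a weight of $F\oplus F'$.

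Suppose that $j$ is not last in its chain. Then $\ell_j=1$ on $\Pi_j$, so
\[
d_j(v)=\ell_j(\nu')\leq\tfrac12(b_{j+1}-a_j+4),\qquad d_j(u)\geq\tfrac12(a_{j+1}-b_j).
\]
This gives $n_j\leq w+2$. If $j$ is last, then $t=\nu(H_j)-\nu'(H_j)$, so
\[
d_j(v)=\tfrac12\nu(H_j)-\nu'(H_j)\leq\tfrac12b_j-a_j+4,\qquad d_j(u)\geq-\tfrac12b_j.
\]
This gives $n_j\leq w+4$.

iii) Here $\cH=S(\fp_-)\otimes F$, so $J=I$ and $\cW_J=F$. By i), every element of $\lambda_0+\Lambda_I^+$ is a valid shift. Conversely, let $\lambda_1\in\Lambda$ be a valid shift, and let $u$ and $v$ attain the maximum in \eqref{eq:nj}. Let $\lambda$ be the sum of the weight of $u$ and $\sum_ic_i(u)\mu_i$. Then $\ell_i(\lambda)=d_i(u)$ for all $i$, so $m^H_\cH(\lambda)\neq0$ by Proposition \ref{prop:free}. By the last part of Theorem \ref{thm:range}, $\lambda+\lambda_1$ is $I$-stable. Hence $\ell_j(\lambda_1)\geq d_j(v)-d_j(u)=n_j$.
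\end{proof}

\begin{remark}
The linear growth in ii) cannot be avoided. Take $\fg=\fsp(2,\RR)$, $H=K$ and $F'=0$, so that $\dim F=w+1$. For the vector lying $t$ steps below the highest weight of $F$, the values of $d_1$ and $d_2$ are $-\lfloor t/2\rfloor$ and $t/2$, up to additive constants. Congruence modulo $\Lambda$ means that $t$ has a fixed parity. Hence $n_1=n_2=\lfloor w/2\rfloor$.
\end{remark}

\section{Upper bounds of multiplicities}

In this section $J$ is maximal for $\cH$. We put $C=C_{L_J}(\cW_J)$ and $\fm=\fm(x_J)$. Every character of $T_J$ is the restriction of a $J$-stable character of $T$. So Theorem \ref{thm:range} gives
\begin{equation}\label{eq:C}
C=\max\{m^H_\cH(\lambda):\lambda\text{ is $J$-stable}\}\leq C_H(\cH).
\end{equation}

\subsection{Density of the stable part}

Let $\cH_\st$ be the sum of the $\fh$-isotypic components of $\cH$ with $J$-stable highest weight.

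\begin{lemma}\label{lem:dense}
For every $t\geq1$ we have $\cH=\cH_\st+\fm^t\cH$.
\end{lemma}

\begin{proof}
The image $M_\st$ of $\cH_\st$ in $M$ is the sum of the $K_H$-isotypic components with $J$-stable highest weight. Put $\Delta=\prod_{j\in J}\Delta_j$. By Lemma \ref{lem:slice}, the elements $g\in(K_H)_\CC$ with $(g\Delta)(x_J)\neq0$ form a dense open set $\Omega$.

Let $v\in M^N$ be a weight vector and let $g\in\Omega$. There is an $a_0$ such that
\[
(g\Delta)^a\,gv=g(\Delta^av)\in M_\st\qquad\text{for all }a\geq a_0.
\]
The element $g\Delta$ is a unit of the finite dimensional algebra $\CC[\fp_+]/\fm^t$. In this algebra, $1$ is therefore a linear combination of the powers $(g\Delta)^a$ with $a\geq a_0$. It follows that $gv\in M_\st+\fm^tM$. The vectors $gv$ span $M$, because $\Omega$ is dense. We conclude that
\[
\cH=\cH_\st+\fp_-^\tau\cH+\fm^t\cH.
\]
Hence the $\fp_-^\tau$-module $Q=\cH/(\cH_\st+\fm^t\cH)$ satisfies $Q=\fp_-^\tau Q$. Since $\fp_-^\tau\subset\fm$, we get $Q=(\fp_-^\tau)^tQ=0$.
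\end{proof}

Let $\cD$ be the algebra of all $\fh$-endomorphisms $D$ of $\cH$ that are differential operators over $S(\fp_-)$. This means that $(\ad\,\fp_-)^{d+1}D=0$ for some $d$. The algebra $\cD$ acts on every multiplicity space.

\begin{proposition}\label{prop:PI}
The algebra $\cD$ satisfies the standard polynomial identity of degree $2C$. Consequently, if an algebra acts on $\cH$ through $\cD$, then its irreducible submodules in the multiplicity spaces have dimension at most $C$.
\end{proposition}

\begin{proof}
Suppose that $D\in\cD$ vanishes on $\cH_\st$, and take $d$ as above. The Leibniz rule gives $D(\fm^{t+d}\cH)\subset\fm^t\cH$. By Lemma \ref{lem:dense}, the image of $D$ lies in $\bigcap_t\fm^t\cH$. By Krull's theorem, this intersection is killed by a function that equals $1$ at the point $x_J\in\AV(\cH)$. It is therefore zero, by Fact \ref{fact:hw} i). So $\cD$ acts faithfully on $\cH_\st$.

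By \eqref{eq:C}, $\cD$ thus embeds in a product of matrix algebras of size at most $C$. The standard identity of degree $2C$ holds in a matrix algebra exactly when its size is at most $C$ \cite{AL50}. This gives the first assertion and, with Burnside's theorem, the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $\ad\,\fp_-$ is locally nilpotent on $\cU(\fg_\CC)$, the algebra $\cU(\fg_\CC)^H$ acts through $\cD$. So the first assertion follows from Proposition \ref{prop:PI}. The lower bound is \eqref{eq:C}.

The PI degree of an algebra is the largest $n$ such that all its polynomial identities hold for $n\times n$ matrices. Kitagawa \cite{Ki21} proved that there is a constant $c$, depending only on $(G,H)$, such that
\[
\dim\Hom_{\fh,K_H}(V,V')\leq c\cdot\mathrm{PI.deg}\bigl((\cU(\fg_\CC)/\mathrm{Ann}\,V)^H\bigr)
\]
for all irreducible Harish-Chandra modules $V$ of $G$ and $V'$ of $H$. For $V=\cH$, the PI degree is at most $C$ by Proposition \ref{prop:PI}.
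\end{proof}

\subsection{Torsion-free case}

If the $\Delta_j$ with $j\in J$ act injectively on $M$, then $m^H_\cH(\lambda)\leq m^H_\cH(\lambda+a\mu_J)$ for all $a\geq0$. In that case \eqref{eq:C} gives $C_H(\cH)=C$. This is the argument of \cite{Ki14}.

\begin{proposition}\label{prop:regular}
We have $C_H(\cH)=C$ if $\cH$ is a generalized Verma module. The same holds if $\fg\not\simeq\fsp(n,\RR)$ and the highest weight $\xi$ of $F$ is regular for $\fk$.
\end{proposition}

\begin{proof}
If $F'=0$, then $M$ is free and the argument above applies. Assume now that $F'\neq0$, that $\fg\not\simeq\fsp(n,\RR)$ and that $\xi$ is regular. Then the two root systems attached to $\xi$ in the classification \cite[Theorem 2.4]{EHW83} are of type $\fsu(1,1)$. There is a single unitary reduction point, and $l=1$ in Fact \ref{fact:hw} ii) \cite{DES91,EJ90}.

Thus $F'$ has highest weight $\xi-\beta$, where $\beta$ is the highest root, and the first map in \eqref{eq:pres} is given by the Cartan product $\fp_+\otimes F'\to F$. A Cartan product of nonzero vectors is nonzero, so this map is injective at every point of $\fq_+\setminus\{0\}$. Hence $M$ is locally free outside the origin and has projective dimension at most one. If $\dim\fq_+\geq2$, then $M$ has positive depth at the origin by the Auslander--Buchsbaum formula, and so it is torsion-free.

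If $\dim\fq_+=1$, the pair is $(\fsu(n,1),\fu(n-1,1))$ or $(\fso(2,n),\fso(2,n-1))$, by \cite[Table 1]{Ki14}. Then $C_H(\cH)=1$ by \cite[Theorem 8.10]{Ko08}.
\end{proof}

\subsection{Theta lifts}

We recall the results of \cite{KV78,Ho89} that we need. In each row of the following table, the compact groups $G'\subset H'$ act linearly on the variables of a polynomial ring $\cP$. The Lie algebra $\fg$ acts on $\cP$ and commutes with $G'$, the subalgebra $\fh$ commutes with $H'$, and $\fp_-$ acts by multiplication.
\[
\begin{array}{|c|c|c|c|}
\hline
\fg&\fh&G'&H'\\ \hline\hline
\fsp(p+q,\RR)&\fu(p,q)&\rO(k)&\rU(k)\\
\fsp(p+q,\RR)&\fsp(p,\RR)+\fsp(q,\RR)&\rO(k)&\rO(k)\times\rO(k)\\ \hline
\fsu(p,q)&\mathfrak{s}(\fu(i,j)+\fu(p-i,q-j))&\rU(k)&\rU(k)\times\rU(k)\\
\fsu(n,n)&\fso^*(2n)&\rU(k)&\Sp(k)\\
\fsu(n,n)&\fsp(n,\RR)&\rU(k)&\rO(2k)\\ \hline
\fso^*(2p+2q)&\fu(p,q)&\Sp(k)&\rU(2k)\\
\fso^*(2p+2q)&\fso^*(2p)+\fso^*(2q)&\Sp(k)&\Sp(k)\times\Sp(k)\\ \hline
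\end{array}
\]
The table contains all the pairs that occur in Theorem \ref{thm:C}, by \cite[Table 1]{Ki14}. We have $\Theta(\sigma)=(\sigma^*\otimes\cP)^{G'}$. By Howe duality for $(\fh,H')$, the multiplicity spaces of $\Theta(\sigma)|_\fh$ are the spaces
\[
(\sigma^*\otimes\rho)^{G'},
\]
where $\rho$ runs over the irreducible $H'$-modules in $\cP$. The center of $\fu(p,q)$ plays no role, because it acts on $\Theta(\sigma)$ by scalars.

An irreducible $\rO(m)$-module occurs in the correspondence with $\fsp(n,\RR)$ if and only if its Young diagram has at most $n$ rows. The lowest $K$-type of its lift then has the same diagram, up to a fixed character. The $\rO(m)$-module is isomorphic to its twist by $\det$ if and only if the diagram has exactly $m/2$ rows.

Every unitary highest weight module of $\fsp(n,\RR)$ or $\fsu(p,q)$ with $F'\neq0$ is of the form $\Theta(\sigma)$ \cite{EP81,DES91}.

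The following proof transfers invariant operators across the see-saw, a device used for instance in \cite{Ma13}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Proposition \ref{prop:regular}, we may assume $\cH=\Theta(\sigma)$. The algebra
\[
\cA=\bigl(\End(\sigma^*)\otimes\cU(\fh'_\CC)\bigr)^{G'}
\]
acts on $\cH$ through $\cD$, since $\fh'$ acts on $\cP$ by vector fields that commute with $\fh$. Put $H'_1=G'H'_0$, where $H'_0$ is the identity component of $H'$, and let $\rho'$ be an irreducible $H'_1$-submodule of $\rho$.

We claim that $(\sigma^*\otimes\rho')^{G'}$ is an irreducible $\cA$-module or zero. Let $e$ be the projection of $\sigma^*\otimes\rho'$ onto the $G'$-invariants. By Burnside's theorem, the endomorphisms of the image of $e$ are spanned by the operators $e(b\otimes ug)e$, with $b\in\End(\sigma^*)$, $u\in\cU(\fh'_\CC)$ and $g\in G'$. We have
\[
e(b\otimes ug)e=e\bigl(b\,\sigma^*(g)^{-1}\otimes u\bigr)e.
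\]
The right hand side does not change when the middle factor is averaged over $G'$, and the average lies in $\cA$. This proves the claim.

By Proposition \ref{prop:PI}, $\dim(\sigma^*\otimes\rho)^{G'}$ is therefore at most $C$ times the length of $\rho|_{H'_1}$. We have $H'_1=H'$ except for the pairs (a) and (b), where the index is two. So $C_H(\cH)\leq2C$ always holds, and a multiplicity can exceed $C$ only if $\rho|_{H'_1}$ is reducible.

For the pair (a), write $\rho=\rho_1\boxtimes\rho_2$. Reducibility means that both diagrams have $k/2$ rows. This forces $k$ to be even and $k\leq2\min(p,q)$.

For the pair (b), reducibility means that $\rho$ has $k$ rows, so $k\leq n$. It remains to treat such $\rho$ when $k=2s+1$ is odd. Here $\fq_+$ is the space of skew-symmetric matrices, and $\AV(\cH)$ consists of the matrices of rank at most $k$. Hence $J=\{1,\dots,s\}$. Write $\rho|_{\SO(2k)}=\rho^+\oplus\rho^-$, and identify the summands with their highest weights.

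For $j\leq s$, the irreducible $\SO(2k)$-module $\bigwedge^{2j}\CC^{2k}$ has a $\rU(k)$-fixed vector. So the connected space $\SO(2k)/\rU(k)$ carries a highest weight function of weight $\omega=\sum_{j\leq s}(\epsilon_1+\dots+\epsilon_{2j})$. Multiplication by this function is injective on the representation induced from $\sigma$. By Frobenius reciprocity,
\[
[\rho^\pm:\sigma]\leq[\rho^\pm+a\omega:\sigma]\qquad(a\geq0).
\]
The two modules $\rho^\pm+a\omega$ make up the $\rO(2k)$-module whose diagram is $\rho+a\omega$. Adding a column of length $2j$ to the diagram adds $\mu_j$ to the highest weight $\lambda$ of the lift. Hence $m^H_\cH(\lambda)\leq m^H_\cH(\lambda+a\mu_J)$, which is at most $C$ for large $a$.

The last sentence of the theorem is proved in Section \ref{sec:examples}.
\end{proof}

\begin{remark}
The proofs of Theorem \ref{thm:A} and Proposition \ref{prop:PI} also apply to a tensor product $\cH_1\otimes\cH_2$ of unitary highest weight modules, that is, to the pair $(G\times G,\mathrm{diag}\,G)$. One takes $F'=(F_1'\otimes F_2)\oplus(F_1\otimes F_2')$.

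For $\fg=\fsp(n,\RR)$ and $\fsu(p,q)$, the equality $C_H=C$ then has no exception. Indeed, if $\cH_1$ is a generalized Verma module, then $M\simeq F_1\otimes\cH_2$, and the $\Delta_j$ with $j\in J$ are injective on $M$ by Fact \ref{fact:hw} i). If both factors are theta lifts, the compact groups are $\rO(k)\times\rO(k')\subset\rO(k+k')$ or $\rU(k)\times\rU(k')\subset\rU(k+k')$, and $H'_1=H'$.
\end{remark}

\section{Examples of exceptional branching laws}\label{sec:examples}

Consider the pairs (a) and (b), and let $\cH=\Theta(\sigma)$ with $k=2s\leq2r$. Each $X_i$ has rank two, and $\AV(\cH)$ is the set of elements of rank at most $k$. So $J=\{1,\dots,s\}$, and $\cW_J$ is the isotropy representation by Proposition \ref{prop:fiber}. Up to a character, this is the pull-back of $\sigma^*$ by the natural homomorphism from the stabilizer of $x_J$ to $G'_\CC$ \cite{NOT01,Ya05}. The group $L_J$ is the common stabilizer of $X_1,\dots,X_s$ in $K_H$. Its image is $\SO(2)^s$ in case (a) and $\mathrm{SU}(2)^s$ in case (b).

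\begin{example}
Take the pair (a) with $s\geq2$, and let $\sigma$ be the space of harmonic quadratic polynomials on $\CC^{2s}$. Its zero weight has multiplicity $s-1$, and its other weights are simple. So $C_{L_J}(\cW_J)=s-1$.

Let $\rho$ be the $\rO(2s)$-module with diagram $(s,s-1,\dots,1)$. Its restriction to $\SO(2s)$ is $\rho^+\oplus\rho^-$, with highest weights $(s,\dots,2,\pm1)$, and $\rho$ is induced from $\rho^+$. The multiplicity attached to $\rho\boxtimes\rho$ is
\[
\dim\Hom_{\rO(2s)}(\rho,\rho\otimes\sigma)=[\rho^+\otimes\sigma:\rho^+]+[\rho^+\otimes\sigma:\rho^-].
\]
We compute both terms by \eqref{eq:PRV}. The first is $s-1$, because $\rho^+$ is regular and twice a root is never a weight of $\sigma$. For the second, take the vector of weight $-2\epsilon_s$ in $\sigma$. It is killed by all simple root vectors except $e_\alpha$ with $\alpha=\epsilon_{s-1}+\epsilon_s$. It is killed by $e_\alpha^3$, while $\rho^+(\alpha^\vee)=3$. So the second term is $1$, and
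\[
C_H(\cH)\geq s>C_{L_J}(\cW_J).
\]
For $s=2$ the factor $2$ is attained. In particular, for $\fsp(4,\RR)\supset\fsp(2,\RR)+\fsp(2,\RR)$, this module has an isotropy representation that is multiplicity-free under $L_J$, although $\cH|_H$ is not multiplicity-free.
\end{example}

\begin{example}
Take the pair (b) with $s\geq3$, and let $\sigma=\mathfrak{sl}(k,\CC)$. Under $\mathrm{SU}(2)^s$, the trivial module occurs $s-1$ times in $\sigma$, and every other module occurs at most twice. So $C_{L_J}(\cW_J)=s-1$.

The space $H'_\CC/G'_\CC$ consists of the decompositions $\CC^{2k}=V^+\oplus V^-$ into isotropic subspaces. The number $[\rho:\sigma]$ is the multiplicity of $\rho$ in the regular sections of the bundle $\End(V^+)/\CC$. Let $u_i\in\CC^{2k}$ have weight $\epsilon_i$ for $1\leq i\leq k$, and let $u_i^\pm$ be its components in $V^\pm$. We identify $V^-$ with $(V^+)^*$.

The matrix of the pairings $(u_i^+,u_{i'}^-)$ is skew-symmetric. The Pfaffian $f_j$ of its upper left $2j\times2j$ block is a highest weight function of weight $\epsilon_1+\dots+\epsilon_{2j}$. Where $f_j\neq0$, let $P_j$ be the projection of $V^+$ onto the span of $u_1^+,\dots,u_{2j}^+$ along the common kernel of $u_1^-,\dots,u_{2j}^-$. It is invariant under the Borel subgroup. The rational section
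\[
R=(1-P_{s-1})\,(u_{k-1}^+\otimes u_k^--u_k^+\otimes u_{k-1}^-)\,(1-P_{s-1})
\]
is a Borel eigenvector of weight $\epsilon_{k-1}+\epsilon_k$. Put $f=f_1\cdots f_{s-1}$. For large $a$, the $s$ sections
\[
f^af_sP_1,\ \dots,\ f^af_sP_{s-1},\ f^af_{s-1}R
\]
are regular highest weight vectors of one weight, whose diagram has $k\leq n$ rows.

The first $s-1$ of them are linearly independent modulo scalars at any point where $ff_s\neq0$. Now take a decomposition that is compatible with $\CC^{2k}=\CC^{2k-4}\oplus\CC^4$ and satisfies $f\neq0$, $u_{k-1}\in V^+$ and $u_k\in V^-$. At this point $f_s=0$, while $R=u_{k-1}\otimes u_k$ is nonzero and nilpotent. So all $s$ sections are linearly independent, and again $C_H(\cH)\geq s>C_{L_J}(\cW_J)$.
\end{example}

\end{document}
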